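# Ionization via Chaos Assisted Tunneling at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A state localized on a regular island acquires a random energy shift and a random ionization rate when it tunnels into a decaying chaotic sea. Zakrzewski, Delande and Buchleitner obtained their distributions for one decay channel, to lowest order in the tunneling and decay couplings. We remove these three restrictions. In their random matrix model, at most one resonance carries more than half of its weight on the localized state. We derive the exact joint distribution of its shift, width, overlap and partial decay amplitudes, for any couplings and any number of inequivalent channels. This gives the cutoffs of the algebraic tails and the average ionization rate, which diverges in perturbation theory. The far tail of the width distribution is Gaussian, not of Porter-Thomas type.

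## I. Introduction

In a system with mixed phase space, a wave packet on a stable island can tunnel into the surrounding chaotic sea and then escape. Its decay rate is very sensitive to the positions of the nearby chaotic resonances. The same sensitivity governs the splittings of tunneling doublets [2,3].

Zakrzewski, Delande and Buchleitner [1] studied this mechanism for hydrogen in a microwave field. They modeled it by one level coupled, with strength $\sigma$, to a matrix from the Gaussian Orthogonal Ensemble (GOE). The chaotic levels have mean spacing $\Delta$ and decay with strength $\gamma$. For one channel and $\sigma,\gamma\ll\Delta$, they found a Cauchy law for the shift $s$ and a law with a $w^{-3/2}$ tail for the width $w$. These tails have to be cut off, and the cutoff determines the average ionization rate. Ref. [1] obtained it numerically and left the analytic average open, even for two levels. It also found that further channels open at high fields.

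Other work has lifted the restrictions in part.

- To lowest order in $\sigma$, the complex energy is a diagonal element of the Green function of the open sea. Its statistics are known for ideal openings [4] and for absorbing systems [5].
- At arbitrary $\sigma$, the average decay intensity has been computed for superdeformed nuclei [6], where two-level models are also used [7].
- For a closed sea, the largest overlap with a doorway state has been studied in a weak coupling approximation [8].
- Without a localized state, the density of resonances is known for any channel couplings [9] (see the review [10]).

To our knowledge, the distribution of the complex energy of the localized state has not been obtained beyond perturbation theory. We obtain it here. We count eigenvalues together with their eigenvectors by the Kac-Rice method, which goes back in this context to Sommers and Iida [11] and was developed by Fyodorov [12] (see also [13]). The resulting determinant is averaged by a duality of the type given by Brézin and Hikami [14].

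Section II defines the model and identifies the wave packet among the resonances. Section III states the exact distribution. Section IV analyzes its limits and its tails, and Section V concludes. All derivations are in the Appendix.

## II. The wave packet resonance

### A. Random matrix model

The Hamiltonian of Ref. [1] is

$$
\mathcal H=\begin{pmatrix}0&\sigma V^T\\ \sigma V&H-i\mathcal W\end{pmatrix},\qquad \mathcal W=\sum_{k=1}^M\frac{\gamma_k}{2}\,W_kW_k^T. \tag{1}
$$

The real $N$-component vectors $V,W_1,\dots,W_M$ have independent standard Gaussian entries. The GOE matrix $H$ is independent of them and has variances $(1+\delta_{ij})N\Delta^2/\pi^2$. (Ref. [1] prints $\pi^2\Delta^2/N$, but the present value is the one that gives spacing $\Delta$.) We let $N\to\infty$ at fixed $M\ge1$, $\sigma>0$ and $\gamma_k>0$.

Unless $\Delta$ is written explicitly, energies are measured in units where $\Delta=\pi$.

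### B. Identification of the wave packet

Write a resonance and its eigenvector as

$$
z=s-\frac{iw}{2},\qquad \psi=(\chi,\phi),\qquad \phi^\dagger\phi=1,\qquad \phi^T\phi=\rho\ge0 .
$$

Here $\chi$ is the component on the localized state, and $\rho$ is the phase rigidity of the chaotic part. The remaining sign of $\psi$ is chosen at random. The overlap with the localized state and the decay amplitudes are

$$
p=\frac{|\chi|^2}{1+|\chi|^2},\qquad A_k=\sqrt{\gamma_k}\,W_k^T\phi .
$$

The imaginary part of $\psi^\dagger\mathcal H\psi$ gives the sum rule

$$
\sum_k|A_k|^2=w\,(1+|\chi|^2). \tag{2}
$$

The eigenvalues are almost surely simple. Since $\mathcal H$ is symmetric, two different eigenvectors obey $\psi^T\psi'=0$, so that $|\chi\chi'|=|\phi^T\phi'|\le1$. Hence **at most one resonance has $p>1/2$.**

We call this resonance the wave packet. It has the largest overlap, which is the criterion used numerically in Ref. [1]. Because it is unique, the mean density of resonances in the region $p>1/2$ is exactly its probability density.

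## III. Statistical distribution

Each channel enters through

$$
g_k=\frac1{\gamma_k}+\frac{\gamma_k}4,\qquad h_k=\frac1{\gamma_k}-\frac{\gamma_k}4 .
$$

Its transmission coefficient is $2/(1+g_k)$. The localized state enters through a similar pair, which depends on the resonance itself:

$$
g_0=\frac{|z|^2+\sigma^4}{\sigma^2w},\qquad h_0=\frac{z^2+\sigma^4}{\sigma^2w}.
$$

In all cases $g^2-|h|^2=1$. Sums and products over $k$ run from $1$ to $M$. Define

$$
\begin{aligned}
S&=\sum_k\left[g_k|A_k|^2-\rho h_k\,\mathrm{Re}\,A_k^2\right]+w\left[g_0|\chi|^2-\rho\,\mathrm{Re}(h_0\chi^2)\right],\\
B&=\sum_k\frac{h_kA_k^2}{g_k+\lambda}-\frac{wh_0\chi^2}{g_0-\lambda}-w\rho,\qquad
C=\sum_k\frac{|A_k|^2}{g_k+\lambda}+\frac{w|\chi|^2}{g_0-\lambda},\\
I&=\int_{-1}^1d\lambda\,(1-\lambda^2)\,e^{-w\lambda}(g_0-\lambda)\prod_k(g_k+\lambda)\,\left[|B|^2+(1-\lambda^2)C^2\right].
\end{aligned}\tag{3}
$$

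The denominators cancel in the last integrand, so $I$ is an elementary function.

**Main result.** *Let $\mu_N$ be the mean counting measure of the resonances in the variables $(s,w,\rho,\chi,A_1,\dots,A_M)$. For every $p_0>0$, it converges in total variation on the region $p\ge p_0$ to the finite measure*

$$
\boxed{\,d\mu=\frac{w}{4\pi^{M+2}}\,\frac{\rho\,|\rho+\chi^2|^2}{(1-\rho^2)^{(M+7)/2}}\;I\,e^{-S/(1-\rho^2)}\,\delta\Big(\sum_k|A_k|^2-w(1+|\chi|^2)\Big)\,ds\,dw\,d\rho\,d^2\chi\prod_kd^2A_k\,}\tag{4}
$$

*with $w>0$ and $0<\rho<1$. On $|\chi|>1$, Eq. (4) is the joint probability distribution of the wave packet. Its mass there is the probability that the wave packet exists.*

The amplitudes $A_k$ can be integrated out for any $M$. Put $\chi=\sqrt{p/(1-p)}\,e^{i\theta}$ and

$$
\ell_k=g_k+i\xi,\qquad \Pi_k=\ell_k^2-\rho^2h_k^2,\qquad r_k=\frac{1-\rho^2}{(g_k+\lambda)\Pi_k}.
$$

The joint density of shift, width and overlap is then

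$$
P(s,w,p)=\frac{w}{16\pi^3(1-p)^2}\int_0^1\! d\rho\int_0^{2\pi}\! d\theta\int_{-1}^1\! d\lambda\int_{-\infty}^{\infty}\! d\xi\;\frac{\rho|\rho+\chi^2|^2(1-\lambda^2)(g_0-\lambda)}{(1-\rho^2)^{(9-M)/2}}\,K\,e^{-\Omega}\prod_k\frac{g_k+\lambda}{\sqrt{\Pi_k}},\tag{5}
$$

where

$$
\begin{aligned}
\Omega&=w\lambda+\frac{w}{1-\rho^2}\left[g_0|\chi|^2-\rho\,\mathrm{Re}(h_0\chi^2)-i\xi(1+|\chi|^2)\right],\\
K&=(\beta_0-\beta_1)(\beta_0-\bar\beta_1)+(1-\lambda^2)\Big(\sum_kr_k\ell_k+\frac{w|\chi|^2}{g_0-\lambda}\Big)^2
+\sum_kr_k^2\left[2h_k^2\ell_k^2+(1-\lambda^2)(\ell_k^2+\rho^2h_k^2)\right],\\
\beta_0&=\rho\sum_kr_kh_k^2-w\rho,\qquad \beta_1=\frac{wh_0\chi^2}{g_0-\lambda}.
\end{aligned}
$$

The root $\sqrt{\Pi_k}$ is the product of the principal roots of $\ell_k\pm\rho h_k$. The $\xi$ integral is done first, with symmetric limits.

The distribution of the shift and width of the wave packet is $P(s,w)=\int_{1/2}^1P(s,w,p)\,dp$.

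## IV. Analysis of the distribution

### A. Weak tunneling

We first check Eq. (4) in the regime of earlier work. For one channel and $\sigma\to0$, $P(s,w)$ tends to

$$
\frac{1}{2^{3/2}\pi^2w^2}\int_0^{2\pi}\frac{d\vartheta}{\left(1+g_0g_1-|h_0|h_1\cos\vartheta\right)^{3/2}} .\tag{6}
$$

This density has total mass one. If also $\gamma\to0$, the variables $\tilde s=s\Delta/(\pi\sigma^2)$ and $\tilde w=w\Delta^2/(\pi^2\sigma^2\gamma)$ have the density

$$
\frac{2}{\pi^2}\,\frac{\sqrt{1+\tilde s^2}}{\sqrt{\tilde w}\,(1+\tilde s^2+\tilde w)^2}.\tag{7}
$$

Its two marginals are

$$
\frac1{\pi(1+\tilde s^2)},\qquad \frac{2}{\pi^2\sqrt{\tilde w}\,(1+\tilde w)}\left[1+\frac{\operatorname{arcsinh}\sqrt{\tilde w}}{\sqrt{\tilde w(1+\tilde w)}}\right].
$$

These are the GOE distributions derived in the Appendix of Ref. [1], with the same constants.

### B. Cutoffs and average ionization rate

Now let $\sigma/\Delta$ and all $\gamma_k/\Delta$ tend to zero with fixed ratios, and consider $|z|\sim\sigma$. Let $v,x_1,\dots,x_M$ be independent standard Gaussian variables. Let $f$ be the density of the chaotic width $\Gamma=\sum_k\gamma_kx_k^2$. Define

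$$
P_2(s,w)=\frac1\Delta\left\langle\Theta(\sigma|v|-|z|)\,\Big|1+\frac{\sigma^2v^2}{z^2}\Big|^2\,f\!\left(w\Big[1+\frac{\sigma^2v^2}{|z|^2}\Big]\right)\right\rangle_v ,\tag{8}
$$

where $\Theta$ is the step function. We prove that

$$
\frac{P(s,w)}{P_2(s,w)}\to1\quad\text{at fixed } z/\sigma,\qquad \int w\,|P-P_2|\,ds\,dw=o(\sigma^2/\Delta).\tag{9}
$$

Equation (8) is the two-level average left open in Ref. [1]. Here it follows from the full model.

The step function produces a Gaussian cutoff at $|z|\sim\sigma$. The argument of $f$ exceeds $2w$, which produces an exponential cutoff at $w\sim\max_k\gamma_k$. The widths are therefore cut off at the smaller of these two scales. The estimate $w_{\rm cutoff}\simeq\gamma$ of Ref. [1] applies only when $\gamma\lesssim\sigma$.

Equation (9) also gives the average ionization rate $\overline w=\int wP\,ds\,dw$:

$$
\overline w\sim\frac{4\sigma^2}{\Delta}\left\langle v^2\left(\arcsin U+U\sqrt{1-U^2}\right)\right\rangle,\qquad U=\min\Big(1,\frac{\Gamma}{4\sigma|v|}\Big).\tag{10}
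$$

The right-hand side has the limits

$$
\frac{2\pi\sigma^2}{\Delta}\quad\Big(\sum_k\gamma_k\gg\sigma\Big),\qquad\qquad \sqrt{\frac8\pi}\,\frac{\sigma}{\Delta}\sum_k\gamma_k\quad\Big(\sum_k\gamma_k\ll\sigma\Big).
$$

The first is the golden rule. The second is linear in the tunneling amplitude. For one channel, it exceeds the typical width $5.48\,\sigma^2\gamma/\Delta^2$ of Ref. [1] by the factor $0.29\,\Delta/\sigma$.

### C. Far tails

For any fixed $\sigma$, $M$ and $\gamma_k$, the wave packet obeys

$$
\ln\mathrm{Prob}(|s|>r)\sim-\frac{r^2}{2\sigma^2},\qquad \ln\mathrm{Prob}(w>r)\sim-\frac{r^2}{8\sigma^2}\qquad(r\to\infty).\tag{11}
$$

The exponents do not depend on the channels. Thus the Porter-Thomas tail used in Ref. [1] can describe only an intermediate range of widths.

### D. Limitations

For $\sigma\gtrsim\Delta$, it is not rare that no resonance has $p>1/2$. Equation (4) still gives the exact mean density of resonances at each smaller overlap. It does not give the law of the largest overlap below $1/2$.

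All statements concern the ensemble (1). Its relevance to the driven atom rests on the numerical evidence of Ref. [1].

## V. Physical interpretation and conclusions

In Eq. (4) the localized state acts as one more channel. Its coupling $g_0$ depends on the resonance energy, and it enters as $g_0-\lambda$ where a decay channel enters as $g_k+\lambda$. The reversed sign is that of a source: the island feeds the chaotic sea, while the channels drain it.

Tunneling also limits the decay. The first row of the eigenvalue equation reads $z\chi=\sigma V^T\phi$. A state that stays mostly on the island therefore has $w<2\sigma|V^T\phi|$, however open the sea is. This is the origin of the Gaussian tail (11) and of the saturation of Eq. (10).

The same formulas apply to any single level coupled to a decaying GOE background, for instance in the decay of superdeformed nuclei.

## Appendix: Derivation of the distributions

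We write $y=\mathrm{Im}\,z=-w/2$, $\kappa_k=\gamma_k/2$ and $\chi=\chi'+i\chi''$. The standard Gaussian measure is $d\Phi$, and "poly" denotes a polynomial bound whose coefficients do not depend on the limit being taken.

### 1. Counting the resonances

Take $N\ge2M+4$. The following degenerate cases have probability zero.

- *A multiple eigenvalue.* The discriminant is a nonzero polynomial in the entries.
- *$\phi=0$.* This requires $V=0$.
- *$y=0$.* By Eq. (2), an eigenvector of $\mathrm{Re}\,\mathcal H$ would be orthogonal to $W_1$. That matrix has simple spectrum and is independent of $W_1$.
- *$y<0$ with $\phi$ real.* The imaginary and real parts of the eigenvalue equation would put both $\phi$ and $H\phi$ in the span of $V,W_1,\dots,W_M$. But the Gaussian block of $H$ from this span to its complement is injective.

Resonances with $p>0$ are the zeros of $F(z,\zeta)=(\mathcal H-z)(1,\zeta)^T$, where $\zeta=\phi/\chi\in\mathbb C^N$. At a zero, the real Jacobian with respect to $(z,\zeta)$ is $|\mathcal P'(z)|^2$, where $\mathcal P$ is the characteristic polynomial. Hence

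$$
d\mu_N=\left\langle\delta(F)\,|\mathcal P'(z)|^2\right\rangle d^2z\,d^{2N}\zeta .\tag{A1}
$$

The elimination below shows that $F$, as a function of all variables, is a submersion wherever $\phi$ is not real. So $\delta(F)$ is a well defined measure, and by the coarea formula it can be evaluated by solving for any variables with nonzero Jacobian. Solving for $(z,\zeta)$ counts the resonances. We now solve for matrix elements instead.

Write $\phi=ae_1+ibe_2$, with $e_1,e_2$ real and orthonormal, $a^2=(1+\rho)/2$ and $b^2=(1-\rho)/2$. The singular value decomposition of the $N\times2$ matrix $(\mathrm{Re}\,\zeta,\mathrm{Im}\,\zeta)$ gives

$$
d^{2N}\zeta=\tfrac18\,|\chi|^{-2N-2}(ab)^{N-3}\rho\,d\rho\,d^2\chi\,dO .
$$

This includes a factor $1/2$ for the sign of $\psi$. The frames $O=(e_1,e_2)$ have total volume $2(2\pi)^{N-1}/(N-2)!$, and by orthogonal invariance we may fix one of them. The power of $|\chi|$ cancels when $\delta(F)$ is replaced by $\delta((\mathcal H-z)\psi)$.

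Let $e_0$ be the localized state, and let $\perp$ denote the $N-2$ remaining directions. Split

$$
V=(v_1,v_2,V_\perp),\qquad W_k=(u_{k1},u_{k2},W_{k\perp}),
$$

and put $\omega_k=W_k^T\phi=au_{k1}+ibu_{k2}$. The eigenvalue equation has three parts.

(i) The $e_0$ component fixes $v=(v_1,v_2)$ through $\sigma(av_1+ibv_2)=z\chi$. It contributes the factor $(\sigma^2ab)^{-1}$.

(ii) The $\perp$ components contribute $(ab)^{-(N-2)}$ and fix

$$
\begin{aligned}
H_{\perp1}&=\tilde m_0V_\perp+\sum_k\tilde m_kW_{k\perp},&\tilde m_0&=-\sigma\chi'/a,&\tilde m_k&=-\kappa_kbu_{k2}/a,\\
H_{\perp2}&=m_0V_\perp+\sum_km_kW_{k\perp},&m_0&=-\sigma\chi''/b,&m_k&=\kappa_kau_{k1}/b .
\end{aligned}
$$

We put $X=|m|^2+|\tilde m|^2$.

(iii) The $e_1,e_2$ components contribute $(ab)^{-1}$ and fix $H_{11},H_{12},H_{22}$ at values independent of $N$. In particular $H_{22}=s+m_0v_2+\sum_km_ku_{k2}$. One constraint remains, namely Eq. (2):

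$$
\delta_*=\delta\Big(y(1+|\chi|^2)+\sum_k\kappa_k|\omega_k|^2\Big).
$$

It can always be solved for $y$.

The adjugate of $z-\mathcal H$ is proportional to $\psi\psi^T$. Comparing its trace with its $e_1e_1$ entry gives $\mathcal P'(z)=(\rho+\chi^2)\,\mathfrak d/a^2$, where $\mathfrak d$ is the minor of $z-\mathcal H$ without the row and column $e_1$. Collecting factors,

$$
d\mu_N=\frac{K_N}{\sigma^2}\,\frac{\rho|\rho+\chi^2|^2}{a^7b^3}\,e^{-|v|^2/2-(H_{11}^2+H_{22}^2+2H_{12}^2)/4N}\,J_N\,\delta_*\,d^2z\,d\rho\,d^2\chi\,d\Phi(u),\tag{A2}
$$

$$
J_N=\left\langle e^{-(|H_{\perp1}|^2+|H_{\perp2}|^2)/2N}|\mathfrak d|^2\right\rangle,\qquad K_N^{-1}=16\pi(N-2)!\,N^{N-1}\sqrt{2\pi N}.
$$

The average in $J_N$ is over $V_\perp$, the $W_{k\perp}$ and the GOE block $H_\perp$. Equation (A2) is exact at finite $N$.

### 2. Average of the determinant

Write $\mathfrak d=\det(Y-H_\perp)$, with $Y$ complex symmetric, and let $P_\perp$ project on $\perp$. Represent $\mathfrak d$ and $\bar{\mathfrak d}$ by Grassmann vectors $\eta_1$ and $\eta_2$. Averaging over $H_\perp$ adds to the exponent

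$$
-\tfrac N2\sum_{\alpha=1,2}(\bar\eta_\alpha\eta_\alpha)^2-N(\bar\eta_1\eta_2)(\bar\eta_2\eta_1)-N(\bar\eta_1\bar\eta_2)(\eta_1\eta_2),
$$

with scalar products restricted to $\perp$. Decouple these terms with real Gaussians $q_1,q_2$ and complex Gaussians $q_3,q_4$, all of variance $N$. Put $q_*^2=|q_3|^2+|q_4|^2$ and substitute

$$
\eta_2'=(q_3\eta_2+q_4\bar\eta_2)/q_*,\qquad \bar\eta_2'=(\bar q_3\bar\eta_2-\bar q_4\eta_2)/q_* .
$$

This map is unimodular, so it preserves $\bar\eta_2^TZ\eta_2$ for every symmetric $Z$. It turns the mixed terms into $iq_*(\bar\eta_1\eta_2'+\bar\eta_2'\eta_1)$. Therefore

$$
\langle|\mathfrak d|^2\rangle_{H_\perp}=\left\langle\det\left[(Y\oplus\bar Y)+iq\otimes P_\perp\right]\right\rangle_q,\qquad q=\begin{pmatrix}q_1&q_*\\q_*&q_2\end{pmatrix}.\tag{A3}
$$

Parametrize

$$
q=N(\tau_0+\tau_1Q),\qquad Q=\begin{pmatrix}\lambda&\sqrt{1-\lambda^2}\\ \sqrt{1-\lambda^2}&-\lambda\end{pmatrix},\qquad \tau_1>0 .
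$$

The density of $(\tau_0,\tau_1,\lambda)$ is $(2N^3/\pi)\,\tau_1^4(1-\lambda^2)\,e^{-N(\tau_0^2+\tau_1^2)}$.

Each of the $N-M-3$ directions in $\perp$ that are orthogonal to $V_\perp$ and all $W_{k\perp}$ contributes to Eq. (A3) the factor

$$
\det[iq+\mathrm{diag}(z,\bar z)]=N^2\left[\tau_1^2-\tau_0^2+\tfrac2N(i\tau_0s+\tau_1\lambda y)+|z|^2/N^2\right].\tag{A4}
$$

The other directions contribute $N^{2M+2}\det\mathcal M$, where $\mathcal M$ has fixed size $2M+6$. Its entries are polynomials in $q/N$, $z$, $1/N$, $u$, $v$, $m$ and $\mathcal G^{1/2}$. Here $\mathcal G$ is the Gram matrix of $V_\perp,W_{k\perp}$ divided by $N$. It tends to the identity and has bounded moments.

Let $t_\pm=\tau_0\pm\tau_1$. The modulus of (A4) is at most $N^2\prod_\pm(|t_\pm|+|z|/N)$. From $x\le e^{x-1}$ we get

$$
\left(|t|+|z|/N\right)^{N-M-3}e^{-Nt^2/2}\le e^{M+3+|z|}\,e^{-N/2}\,e^{-N(|t|-1)^2/2}.\tag{A5}
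$$

So Laplace's method applies, with peaks at $|t_\pm|=1$. The two peaks with $\tau_1=0$ are suppressed by the factor $\tau_1^4=O(N^{-2})$. At the remaining peak $(\tau_0,\tau_1)=(0,1)$, the Gaussian integral gives $\pi/2N$ and the factors (A4) give $e^{2\lambda y}$.

At this peak, and with $\mathcal G=1$, the direction $V_\perp$ carries the block $iQ$. The direction $W_{k\perp}$ carries $i(Q+\kappa_k\Lambda)$, where $\Lambda=\mathrm{diag}(1,-1)$. The determinants of these blocks are $1$ and

$$
d_k=1+\kappa_k^2+2\kappa_k\lambda=\gamma_k(g_k+\lambda).
$$

Eliminating them gives $\det\mathcal M=D\prod_kd_k$, with

$$
D=\det\begin{pmatrix}\mathcal A_0&\mathcal J\\ \mathcal J&\mathcal A_2\end{pmatrix},\qquad
\begin{aligned}
\mathcal A_0&=\mathrm{diag}(z,\bar z)+i\sigma^2Q,\\
\mathcal J&=-\sigma v_2+i\sigma m_0Q,\\
\mathcal A_2&=iy\Lambda-m_0v_2-\sum_ku_{k2}c_k+im_0^2Q+i\sum_k\frac{c_k(Q+\kappa_k\Lambda)c_k}{d_k},
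\end{aligned}\tag{A6}
$$

where $c_k=m_k-i\kappa_ku_{k2}\Lambda$. Thus

$$
J_N\sim N^{2N-2}e^{-N}e^{-X/2}L,\qquad L=\int_{-1}^1(1-\lambda^2)\,e^{-w\lambda}D\prod_kd_k\,d\lambda .
$$

Stirling's formula gives $K_NN^{2N-2}e^{-N}\to1/(32\pi^2)$. The density in Eq. (A2) therefore converges pointwise to that of

$$
d\mu=\frac{1}{32\pi^2\sigma^2}\,\frac{\rho|\rho+\chi^2|^2}{a^7b^3}\,e^{-(|v|^2+X)/2}\,L\,\delta_*\,d^2z\,d\rho\,d^2\chi\,d\Phi(u).\tag{A7}
$$

### 3. Convergence in total variation

The exponential in $J_N$ is $\exp[-(m^T\mathcal Gm+\tilde m^T\mathcal G\tilde m)/2]$. One of $|m|^2,|\tilde m|^2$ is at least $X/2$, and

$$
\langle e^{-m^T\mathcal Gm}\rangle=(1+2|m|^2/N)^{-(N-2)/2}.
$$

Combine this with Eq. (A5) and the Cauchy-Schwarz inequality. For any $n$ and all large $N$, the density in Eq. (A2) is then at most

$$
b^{-3}(1+|\chi|)^4\,e^{2|z|-|v|^2/2}\,\mathrm{poly}(|z|,|v|,|u|)\,(1+X)^{-n}.\tag{A8}
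$$

By (i), $|z\chi|\le\sigma|v|$. On $|\chi|\ge\chi_0>0$, the dependence on $z$ and $v$ in (A8) is thus bounded by

$$
\mathrm{const}\times\exp\left[-(1-\epsilon)\chi_0^2|z|^2/2\sigma^2\right]\tag{A9}
$$

for any $\epsilon\in(0,1)$.

The constraint $\delta_*$ removes $y$ with a factor at most one, and the $s$ integral converges by (A9). For large $n$, the integrals over $\chi$ and $u$ are $O(b^{M+1})$, since $X$ contains $(\chi''/b)^2$ and each $(u_{k1}/b)^2$. With $|d\rho|=4b\,db$, what remains is $\int b^{M-1}db<\infty$. Dominated convergence now gives convergence in total variation.

### 4. Closed form

We have $\bar\psi=\psi+(\bar\chi-\chi)e_0-2ibe_2$, and $\psi$ is a null vector of $z-\mathcal H$. Using $\bar\psi$ instead of $e_2$ in the minor therefore multiplies $|\mathfrak d|^2$ by $16b^4$.

Conjugating the eigenvalue equation gives $(z-\mathcal H)\bar\psi=2i(y+\mathcal W)\bar\psi$. In the new basis the matrix elements are

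$$
e_0^T(z-\mathcal H)\bar\psi=2iy\bar\chi,\qquad \bar\psi^T(z-\mathcal H)\bar\psi=2i\Big[y(\rho+\bar\chi^2)+\sum_k\kappa_k\bar\omega_k^2\Big],
$$

and $\bar\psi$ couples to $\perp$ through $2i\sum_k\kappa_k\bar\omega_kW_{k\perp}$.

Repeat the elimination leading to Eq. (A6). The block $\mathcal A_0$ is unchanged, with $\det\mathcal A_0=\sigma^2w(g_0-\lambda)$. The off-diagonal block becomes $\mathcal J'=\mathrm{diag}(2iy\bar\chi,-2iy\chi)$. The last block becomes $\begin{pmatrix}\alpha&i\beta\\ i\beta&\bar\alpha\end{pmatrix}$, with

$$
\alpha=2i\Big[y(\rho+\bar\chi^2)+\sum_k\frac{\kappa_k(1-\kappa_k^2)\bar\omega_k^2}{d_k}\Big],\qquad \beta=4\sqrt{1-\lambda^2}\sum_k\frac{\kappa_k^2|\omega_k|^2}{d_k}.
$$

Subtracting $\mathcal J'\mathcal A_0^{-1}\mathcal J'$ preserves this form and gives

$$
\alpha\to\alpha+\frac{4y^2\bar\chi^2(\bar z-i\sigma^2\lambda)}{\det\mathcal A_0}=i\bar B,\qquad
\beta\to\beta+\frac{4y^2|\chi|^2\sigma^2\sqrt{1-\lambda^2}}{\det\mathcal A_0}=\sqrt{1-\lambda^2}\,C .
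$$

The first equality uses $\det\mathcal A_0-2iy(\bar z-i\sigma^2\lambda)=\bar z^2+\sigma^4$. Hence

$$
16b^4L=\sigma^2w\,I\prod_k\gamma_k .
$$

Insert this in Eq. (A7), together with

$$
d^2u_k=\frac{d^2A_k}{\gamma_kab},\qquad 2ab=\sqrt{1-\rho^2},\qquad \frac{|v|^2+|u|^2+X}{2}=\frac S{1-\rho^2}.
$$

The result is Eq. (4).

For Eq. (5), write the delta function as a Fourier integral in $\xi/(1-\rho^2)$. The inversion is valid because the transformed function is integrable and smooth for positive argument. The $A_k$ become independent Gaussians, each with integral $\pi(1-\rho^2)/\sqrt{\Pi_k}$ and moments

$$
\langle|A_k|^2\rangle=\frac{(1-\rho^2)\ell_k}{\Pi_k},\qquad \langle A_k^2\rangle=\langle\bar A_k^2\rangle=\frac{(1-\rho^2)\rho h_k}{\Pi_k}.
$$

Wick's theorem turns $|B|^2+(1-\lambda^2)C^2$ into $K$. Finally, $d^2\chi=dp\,d\theta/[2(1-p)^2]$.

### 5. Weak tunneling

Take $M=1$, put $A_0=\sqrt w\,\chi\,e^{i\arg(h_0)/2}$, and let $\sigma\to0$ at fixed $z/\sigma^2$, $A_0$ and $\rho$. The constraint becomes $|A_1|^2=|A_0|^2\equiv E$. Write

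$$
A_j^2=Ee^{i\vartheta_j},\qquad \vartheta=\vartheta_1-\vartheta_0,\qquad T=1+g_0g_1-|h_0|h_1\cos\vartheta .
$$

Then $(g_0-\lambda)(g_1+\lambda)[|B|^2+(1-\lambda^2)C^2]\to2E^2T$, so $I\to8E^2T/3$.

The integral over $E$ is a Gamma integral. The integral over $(\rho,\vartheta_0)$ that remains is of the form

$$
\int_{|\mathbf r|<1}\frac{(1-|\mathbf r|^2)\,d^2r}{(l_0-\mathbf l\cdot\mathbf r)^5}=\frac{\pi}{2}\,(l_0^2-|\mathbf l|^2)^{-5/2},\qquad l_0^2-|\mathbf l|^2=2T .
$$

This identity follows from the case $\mathbf l=0$ by Lorentz invariance, and it gives Eq. (6).

In Eq. (6), $ds\,dw/w^2$ projects to $\pi\,dg_0$. Also, $dg_0\,d\vartheta$ is the invariant measure on a hyperboloid, on which $T-1$ is the hyperbolic cosine of a distance. The mass is therefore $2^{-1/2}\int_1^\infty(1+x)^{-3/2}dx=1$. Since $P$ has mass at most one, Fatou's lemma shows that the convergence holds in $L^1$.

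For $\gamma\to0$, both $g_0$ and $g_1$ are large and $T\simeq(g_0+g_1)^2/(2g_0g_1)+g_0g_1\vartheta^2/2$. Integration over $\vartheta$ gives Eq. (7).

### 6. Cutoffs and average width

Denote division by $\sigma$ with a hat, as in $\hat z$, $\hat\gamma_k$ and $\hat b$. Put $\hat\Gamma=\hat w(1+|\chi|^2)$. In Eq. (A7), change variables from $(\chi,\rho)$ to $(v,b)$, using $\chi=(av_1+ibv_2)/\hat z$. This gives

$$
\frac{d\mu}{\sigma}=\frac{\rho|\rho+\chi^2|^2}{4\pi a^6}\,e^{-X/2}\,\frac{L}{|z|^2}\,\delta\Big(\sum_k\hat\gamma_k|\omega_k|^2-\hat\Gamma\Big)\,d\hat s\,d\hat w\,\frac{d\hat b}{\hat b}\,d\Phi(v)\,d\Phi(u),\tag{A10}
$$

restricted to $|\chi|>1$.

*Pointwise limit.* Let $\sigma\to0$ at fixed $\hat b$. Then $\rho$, $a$ and $d_k$ tend to $1$, $\chi\to v_1/\hat z$ and $\omega_k\to u_{k1}$. Also $X\to|m|^2$, which is proportional to $\hat b^{-2}$ and independent of $v_2$ and $u_{k2}$. By Eq. (A6),

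$$
\frac{D}{|z|^2}\to\Big(m_0v_2+\sum_km_ku_{k2}\Big)^2+X^2 .
$$

Its average over $v_2$ and $u_{k2}$ is $X+X^2$. The integrals over $\lambda$ and $\hat b$ give

$$
\frac43\int_0^\infty(X+X^2)\,e^{-X/2}\,\frac{dX}{2X}=4 .
$$

This yields Eq. (8).

*Domination.* Put $R=|u|$. On $|\chi|>1$ we have $\sigma<\sigma|\chi|\le\sqrt X$ and $|z|\le\sigma|v|/|\chi|$. For small $\sigma$, Eq. (A6) then gives

$$
\|\mathcal A_0\|\le\frac{\sigma}{|\chi|}\,\mathrm{poly},\qquad \|\mathcal J\|\le\sigma\,\mathrm{poly},\qquad \|\mathcal A_2\|\le\sqrt X\,\mathrm{poly},
$$

with polynomials in $\sqrt X$, $|v|$ and $R$. It follows that

$$
|D|\le\mathrm{const}\,\left(\|\mathcal A_0\|\|\mathcal A_2\|+\|\mathcal J\|^2\right)^2\le\sigma^2X\,\mathrm{poly}/|\chi|^2 .
$$

The factor $e^{-w\lambda}\le e^{2\sigma|v|}$ is absorbed by the Gaussian in $v$.

Use the delta function to integrate over $R$ at fixed direction of $u$. This gives a constant times $R^{2M}e^{-R^2/2}/\hat\Gamma$. Since $\hat w/\hat\Gamma\le|\chi|^{-2}$, the density of $\hat w\,d\mu/\sigma$ is at most

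$$
\mathrm{const}\times|\hat z|^{-2}X^{1/10}e^{-(X+R^2+|v|^2)/4}.
$$

The definition of $X$ and the constraint give, with some $c>0$,

$$
X\le\frac{(1+R^2)|v|^2}{c\,|\hat z|^2\hat b^2},\qquad X+R^2\ge\frac{c\hat w}{\hat b^2},\qquad R^2\ge\frac{c\hat wv_1^2}{|\hat z|^2},\qquad |v|\ge|\hat z| .
$$

We obtain a majorant that does not depend on $\sigma$:

$$
\mathrm{const}\times|\hat z|^{-11/5}\,\hat b^{-1/5}\exp\left[-c'\Big(\frac{\hat w}{\hat b^2}+\frac{\hat wv_1^2}{|\hat z|^2}+|\hat z|^2+|v|^2\Big)\right].
$$

Integration over $d\hat b/\hat b$, $v$ and the direction of $u$ leaves at most $\mathrm{const}\times|\hat z|^{-6/5}\hat w^{-3/5}e^{-c'|\hat z|^2}$. This is finite for $\hat w>0$ and integrable over the half plane. Dominated convergence proves both statements in Eq. (9).

*Average width.* Fix $\mathsf v=\sigma|v|$ and put $\varepsilon-i\Gamma/2=z-\mathsf v^2/z$. This maps the lower half of the disk $|z|<\mathsf v$ one-to-one onto the lower half plane minus a slit. The Jacobian is $|1+\mathsf v^2/z^2|^2$, and $\Gamma=w(1+\mathsf v^2/|z|^2)$. Hence $\int wP_2\,ds\,dw=\Delta^{-1}\langle\int w\,d\varepsilon\rangle$.

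At fixed $\Gamma$, $\int w\,d\varepsilon=-2\,\mathrm{Im}\,[z^2/2+\mathsf v^2\ln z]$, taken between the ends of the path.

- For $\Gamma>4\mathsf v$, the path leaves the origin and returns to it while $\arg z$ changes by $-\pi$. This gives $2\pi\mathsf v^2$.
- For $\Gamma<4\mathsf v$, each half of the path joins the origin to the circle $|z|=\mathsf v$, at the angle $\arcsin U$ from the real axis. Each half gives $2\mathsf v^2(\arcsin U+U\sqrt{1-U^2})$.

Together these give Eq. (10).

### 7. Far tails

The bound (A9) with $\chi_0=1$ gives $\mathrm{Prob}(|z|>r)\le\mathrm{const}\times e^{-(1-2\epsilon)r^2/2\sigma^2}$. Since $|z|\ge\max(|s|,w/2)$, this proves the upper bounds in Eq. (11).

For the lower bounds, restrict Eq. (4) to

$$
1-2\epsilon<\rho<1-\epsilon,\qquad 1<|\chi|^2<1+\epsilon,\qquad |\arg(z\chi)|<\epsilon .
$$

Let $z$ range over a unit square with $w\ge1$. The square is chosen inside the event considered, at bounded distance from $r$ for the shift or from $-ir/2$ for the width.

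In this region $|\rho+\chi^2|>\epsilon$ and $C\ge w/(1+\max_kg_k)$, so $I\ge\mathrm{const}\times e^{-w}$. The delta function integrates to $\pi^M[w(1+|\chi|^2)]^{M-1}/(M-1)!$, which is bounded below. With $\nu=z\chi/\sigma$,

$$
\frac{S}{1-\rho^2}=\frac{(\mathrm{Re}\,\nu)^2}{1+\rho}+\frac{(\mathrm{Im}\,\nu)^2}{1-\rho}+O(|z|/\epsilon)\le[1+O(\epsilon)]\,\frac{|z|^2}{2\sigma^2}+O(|z|/\epsilon).
$$

Letting $r\to\infty$ and then $\epsilon\to0$ completes the proof of Eq. (11).
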